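\documentclass[a4paper]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{fact}[lemma]{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dop}[2]{\langle #1, #2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Cov}{Cov}
\let\geq\geqslant
\let\leq\leqslant

\title{The Lattice Point Covering Problem in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  How small can a convex body in $\R^n$ be if each of its congruent
  copies contains a point of~$\Z^n$?  Sawyer and Sch\"affer showed in
  the 1950s that in the plane the least area is~$4/3$.  We determine
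  the least mean width asymptotically: it is $\sqrt{n/3}+O(\log n)$,
  while the best ellipsoid has mean width~$\sqrt n$.  We also prove
  that the least volume grows exponentially with~$n$, with a base
  strictly larger than~$1$ and at most $\sqrt{\pi e/6}\approx 1.193$.
  The best ellipsoid gives the base $\sqrt{\pi e/2}\approx 2.066$.
  Finally, if the body is translated but not rotated, we show that the
  least mean width is $\sqrt{n/\pi}+O(1)$.
\end{abstract}

\section{Introduction}

Let $K$ be a set in~$\R^n$.  We call $K$ a \emph{covering set} if
$K+\Z^n=\R^n$, or equivalently, if every translate of~$K$ contains a
point of~$\Z^n$.  It has the \emph{lattice point covering property} if
every congruent copy of~$K$ contains a point of~$\Z^n$.  This means
that
\[
  K+O\Z^n=\R^n \qquad\text{for every orthogonal matrix } O .
\]
The \emph{lattice point covering problem} asks how small a convex body
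with this property can be.  We measure size by mean width and by
volume.

The simplest example is the ball of diameter~$\sqrt n$, which contains
a unit cube in every orientation.  Any body containing such cubes has
width at least~$\sqrt n$ in all directions.  However, the cube is only
one of the fundamental domains of the lattice, and $K$ may use a
fundamental domain of a different shape for each~$O$.  This freedom is
what makes lower bounds difficult.

The planar problem for area was solved by Sawyer~\cite{sawyer} and
Sch\"affer~\cite{schaffer}.  The minimum is~$4/3$, and it is attained
by the region $|x|\leq 1/2$, $|y|\leq 3/4-x^2$.  Later work has
concentrated on special shapes.  Niven and Zuckerman~\cite{niven}
characterized the ellipses with the lattice point covering property,
and Xue~\cite{xue} studied further planar bodies through the covering
radii of their rotated copies.  Henk and Tsintsifas~\cite{henk} proved
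that in any dimension an ellipsoid with semi-axes
$\alpha_1,\dots,\alpha_n$ has the property if and only if
$\sum\alpha_i^{-2}\leq 4$.  It follows that among ellipsoids, the ball
of diameter~$\sqrt n$ has the least volume, namely
$(\pi e/2)^{n/2}e^{o(n)}$, and the least mean width.

For general convex bodies in high dimensions we know of no earlier
construction that improves on this ball.  The only lower bounds we
know are the immediate ones: a covering set has volume at least~$1$,
and so by Urysohn's inequality a convex one has mean width at least
$\sqrt{2n/(\pi e)}\approx 0.484\sqrt n$.

In this paper, we first solve the problem for mean width, up to a
logarithmic additive term.  The answer is about $0.577\sqrt n$.
Throughout, $c$ and $C$ denote positive absolute constants.
\begin{theorem}\label{thm:width}
  Let $n\geq2$.  Every convex body in $\R^n$ with the lattice point
  covering property has mean width at least $\sqrt{n/3}$.  There is
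  such a body with mean width at most $\sqrt{n/3}+C\log n$.
\end{theorem}
The quantity $\sqrt{n/12}$ is the distance from a typical point
to~$\Z^n$, whereas the largest distance is~$\sqrt n/2$.  The theorem
says that the typical distance decides the answer.  For the upper
bound, we add to a ball of the typical radius a polytope of very small
mean width, which can move any point to a typical position with
respect to any rotated lattice.  For the lower bound, we couple an
arbitrary fundamental domain with the cube, and then average the
resulting inequality for the support function over all rotations.
Averaging of this kind was used by Bezdek and Connelly~\cite{bezdek}
for translation covers of sets of diameter one, and by Ahn et
al.~\cite{ahn} for the perimeter of a convex set that contains all
rotated copies of a planar figure.  In those problems the enclosing
ball is optimal.  Here it is too large by a factor of~$\sqrt3$.

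The same construction is exponentially smaller than the ball in
volume.  We prove that exponential volume is nevertheless unavoidable.
\begin{theorem}\label{thm:volume}
  Let $V_n$ be the infimum of the volumes of convex bodies in $\R^n$
  with the lattice point covering property.  For all sufficiently
  large~$n$,
  \[
    e^{cn}\;\leq\; V_n\;\leq\;(\pi e/6)^{n/2}\,e^{C\sqrt n\log n}.
  \]
\end{theorem}
So $\log V_n$ has order~$n$, but we do not determine the base of the
exponential.  Convexity is essential: without it, volume
$O(n^2\log n)$ is enough (Lemma~\ref{lem:nonconvex}).

The coupling also gives a sharp result when rotations are not allowed.
The least volume of a covering set is of course~$1$.  Lattice tiles of
small surface area have been studied by Kindler et al.~\cite{kindler}
and by Naor and Regev~\cite{naor}.  For the mean width of convex
covering sets we obtain the following.
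\begin{theorem}\label{thm:single}
  Every convex body $K$ with $K+\Z^n=\R^n$ has mean width at least
  $\sqrt{n/\pi}$.  There is such a body with mean width at most
  $\sqrt{n/\pi}+2$.
\end{theorem}
For comparison, the unit cube has mean width $(1+o(1))\sqrt{2n/\pi}$.

\section{Preliminaries}

We write $B$ for the Euclidean unit ball, $Q=[-1/2,1/2]^n$ for the
unit cube, and $G$ for a standard Gaussian vector in~$\R^n$.  The
support function of a compact convex set $K$ is
$h_K(u)=\max_{x\in K}\dop xu$.  Its mean width is
$w(K)=2\,\E h_K(\theta)$, where $\theta$ is uniform on the unit sphere.
Mean width is additive under Minkowski sums, and
\begin{equation}\label{eq:gauss}
  w(K)=\frac{2\,\E h_K(G)}{\E|G|},
  \qquad
  \frac{n}{\sqrt{n+1}}\leq \E|G|\leq\sqrt n .
\end{equation}
Urysohn's inequality~\cite{schneider}, together with
$\vol(B)\leq(2\pi e/n)^{n/2}$, gives
\begin{equation}\label{eq:urysohn}
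  \vol(K)\leq \Big(\frac{2\pi e}{n}\Big)^{n/2}\Big(\frac{w(K)}2\Big)^n .
\end{equation}

A random vector is \emph{uniform modulo $\Z^n$} if its image in
$\R^n/\Z^n$ is uniformly distributed.  Every compact covering set~$K$
supports such a vector.  Indeed, fix an enumeration of~$\Z^n$, take $t$
uniform in $[0,1)^n$, and let $X$ be the first point of $t+\Z^n$ that
lies in~$K$.  Then $X$ is uniform on a Borel fundamental domain
contained in~$K$, so its density is at most the indicator function
of~$K$.

The remaining tools are needed only in Section~\ref{sec:volume}.  We
denote differential entropy by~$H$, mutual information by~$I$, and
relative entropy by~$D$, all with natural logarithms.  Their basic
properties can be found in~\cite{cover}.  For probability measures
$\PP,\QQ$ and an event~$A$, the data processing inequality applied to
the indicator of~$A$ gives
\begin{equation}\label{eq:event}
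  \PP(A)\,\log\frac1{\QQ(A)}\leq D(\PP\,\|\,\QQ)+\log 2 .
\end{equation}

The first fact below is the slicing theorem of Klartag and
Lehec~\cite{klartag}, and the second is due to Rogers and
Shephard~\cite{rogers-shephard}.
\begin{fact}\label{fact:slicing}
  There is an absolute constant $C_0\geq1$ such that
  $\det\Cov(X)\leq C_0^{\,n}\vol(K)^2$ whenever $X$ is uniform on a
  convex body $K\subset\R^n$.
\end{fact}
\begin{fact}\label{fact:rs}
  Let $P_E$ be the orthogonal projection onto a $k$-dimensional
  subspace~$E$.  For every convex body $K\subset\R^n$ and every
  $y\in E$,
  \[
    \vol_k(P_EK)\,\vol_{n-k}\big(K\cap(y+E^\perp)\big)\leq\binom nk\vol(K).
  \]
\end{fact}

The next fact is the concentration of information of Bobkov and
Madiman, in the sharp form given by Fradelizi, Madiman and
Wang~\cite{fmw}.  Their bound has $-s-\log(1-s)$ in place of~$s^2$,
which is smaller in this range.
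\begin{fact}\label{fact:fmw}
  If $q$ is a log-concave probability density on $\R^k$ and
  $0<s\leq1/2$, then $\int q^{1-s}\leq\exp\big(sH(q)+ks^2\big)$.
\end{fact}

Guo, Shamai and Verd\'u~\cite{gsv} proved that in a Gaussian channel,
the derivative of the mutual information with respect to the
signal-to-noise ratio is half the minimum mean-square error.  Since
this error is nonincreasing, we have:
\begin{fact}\label{fact:gsv}
  Let $\xi$ be a random vector with finite second moment, let $Z$ be an
  independent standard Gaussian vector, and let $Y=\sqrt s\,\xi+Z$ with
  $s>0$.  Then $\E\big|\xi-\E[\xi\mid Y]\big|^2\leq 2I(\xi;Y)/s$.
\end{fact}

Finally, we use concentration on the sphere~\cite{ledoux}.
\begin{fact}\label{fact:levy}
  If $F$ is $L$-Lipschitz on the unit sphere of $\R^k$, $\theta$ is
  uniform on this sphere, and $t>0$, then
  $\PP\big(F(\theta)\leq\E F(\theta)-t\big)\leq\exp\big(-(k-1)t^2/(2L^2)\big)$.
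\end{fact}

\section{From fundamental domains to the cube}
\label{sec:coupling}

In this section we prove the lower bound of Theorem~\ref{thm:width}.
The proof has two parts.  We first show that every fundamental domain
can be coupled with the cube so that the correlation is at least that
of the cube with itself (Lemma~\ref{lem:coupling}).  We then average
over rotations.

Throughout the section, $\psi$ is a nondecreasing integrable function
on $(-1/2,1/2)$ with integral zero, and
\[
  m(\psi)=\int_{-1/2}^{1/2}u\,\psi(u)\,du .
\]
We start in dimension one.
\begin{lemma}\label{lem:line}
  Let $X$ be a bounded real random variable that is uniform
  modulo~$\Z$, let $F$ be its distribution function, and put
  $U=F(X)-1/2$.  Then $U$ is uniform on $[-1/2,1/2]$, and
  $\E[\psi(U)X]\geq m(\psi)$.
\end{lemma}
\begin{proof}
  An interval of length $\ell$ has probability at most~$\ell$, because
  its image in $\R/\Z$ has measure at most~$\ell$.  So $F$ is
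  $1$-Lipschitz.  In particular $F$ is continuous, and $U$ is uniform.
  Moreover, $x-F(x)$ is nondecreasing.  Thus $\psi(U)$ and $X-U$ are
  both nondecreasing functions of~$X$, and Chebyshev's association
  inequality gives
  \[
    \E[\psi(U)(X-U)]\geq\E[\psi(U)]\;\E[X-U]=0 .
  \]
  Since $\E[\psi(U)U]=m(\psi)$, the claim follows.
\end{proof}

In higher dimensions we take conditional quantiles one coordinate at a
time, as in the maps of Rosenblatt~\cite{rosenblatt} and
Knothe~\cite{knothe}.  Those maps condition on the earlier coordinates
of~$X$, which can destroy uniformity modulo~$\Z$.  We condition instead
on the quantiles already constructed, and on the residues of the later
coordinates.
\begin{lemma}\label{lem:coupling}
  Let $X$ be a bounded random vector that is uniform modulo~$\Z^n$.
  There is a random vector $U$ on the same probability space, uniform
  on~$Q$, such that $\E[\psi(U_i)X_i]\geq m(\psi)$ for $i=1,\dots,n$.
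\end{lemma}
\begin{proof}
  Let $T_i$ be the residue of $X_i$ modulo~$\Z$.  We construct
  $U_1,\dots,U_n$ in turn, and maintain the following invariant.  Before
  step~$i$, the variables
  \[
    U_1,\dots,U_{i-1},\;T_i,\dots,T_n
  \]
  are independent, each $U_j$ is uniform on $[-1/2,1/2]$, and each $T_j$
  is uniform on $\R/\Z$.  For $i=1$ this is the assumption on~$X$.

  In step~$i$, put $R_i=(U_1,\dots,U_{i-1},T_{i+1},\dots,T_n)$.  By the
  invariant, $T_i$ is independent of~$R_i$.  So for almost every value
  of~$R_i$, the conditional law of $X_i$ is uniform modulo~$\Z$.  Let
  $F_i(\,\cdot\mid R_i)$ be the conditional distribution function, and
  define
  \[
    U_i=F_i(X_i\mid R_i)-1/2 .
  \]
  We apply Lemma~\ref{lem:line} to the conditional law.  It shows that
  $U_i$ is uniform given~$R_i$, and hence independent of~$R_i$.  This
  restores the invariant.  It also shows that
  $\E[\psi(U_i)X_i\mid R_i]\geq m(\psi)$, and we take expectations.
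  After step~$n$, the invariant says that $U$ is uniform on~$Q$.
\end{proof}

\begin{lemma}\label{lem:support}
  If the convex body $K\subset\R^n$ is a covering set, then
  \[
    \int_Q h_K\big(\psi(u_1),\dots,\psi(u_n)\big)\,du\geq n\,m(\psi).
  \]
\end{lemma}
\begin{proof}
  Take $X\in K$ uniform modulo~$\Z^n$, and take $U$ from
  Lemma~\ref{lem:coupling}.  Since $X$ lies in~$K$, we have
  $h_K(\psi(U_1),\dots,\psi(U_n))\geq\sum_i\psi(U_i)X_i$.  Now take
  expectations.
\end{proof}

To prove the lower bound of Theorem~\ref{thm:width}, let $K$ have the
lattice point covering property.  For every orthogonal~$O$, the body
$O^{T}K$ is a covering set, with support function $u\mapsto h_K(Ou)$.
Lemma~\ref{lem:support} with $\psi(u)=u$ gives
\[
  \int_Q h_K(Ou)\,du\geq\frac n{12}.
\]
For fixed $u$, the average of $h_K(Ou)$ with respect to Haar measure is
$|u|\,w(K)/2$.  Therefore
\[
  \frac n{12}\leq\frac{w(K)}2\int_Q|u|\,du
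  \leq\frac{w(K)}2\Big(\int_Q|u|^2\,du\Big)^{1/2}
  =\frac{w(K)}2\sqrt{\frac n{12}},
\]
which is $w(K)\geq\sqrt{n/3}$.

\section{A small body for all rotations}
\label{sec:construction}

We now prove the upper bounds of Theorems~\ref{thm:width}
and~\ref{thm:volume}.  Let $f(x)=\dist(x,\Z)^2$.  This function is
$1$-Lipschitz, takes values in $[0,1/4]$, and has the Fourier series
\begin{equation}\label{eq:fourier}
  f(x)=\frac1{12}+\sum_{j\geq1}\frac{(-1)^j}{\pi^2j^2}\cos(2\pi jx).
\end{equation}
The squared distance to a rotated copy of $\Z^n$ is a sum of $n$ values
of~$f$.  So it is enough to find a small set of shifts that makes $f$
typical along every single direction.
\begin{lemma}\label{lem:shifts}
  For large $n$ and $N=n^4$, there are points $y_1,\dots,y_N\in\R^n$ of
  norm at most $2\sqrt{n\log n}$ such that, for every unit vector~$a$
  and every real~$t$,
  \[
    \frac1N\sum_{j=1}^N f\big(t-\dop a{y_j}\big)\leq\frac1{12}+\frac4n .
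  \]
\end{lemma}
\begin{proof}
  Let the $y_j$ be independent copies of $\sqrt{\log n}\;G$.  Since
  $\PP(|G|>2\sqrt n)\leq e^{-n/2}$, all the norm bounds hold with
  probability tending to one.

  Fix $a$ and~$t$.  The variable $\dop a{y_j}$ is centered Gaussian with
  variance $\log n$, so by~\eqref{eq:fourier},
  \[
    \E f\big(t-\dop a{y_j}\big)\leq\frac1{12}+\frac16\,n^{-2\pi^2}
    \leq\frac1{12}+\frac1n .
  \]
  By Hoeffding's inequality, the average over $j$ exceeds $1/12+2/n$
  with probability at most $\exp(-32N/n^2)=\exp(-32n^2)$.

  Take an $n^{-2}$-net of the unit sphere with at most $(3n^2)^n$
  points, and let $t$ range over $0,1/n,\dots,(n-1)/n$.  By the union
  bound, with probability tending to one the average is at most
  $1/12+2/n$ for all these pairs $(a,t)$.  Fix points $y_j$ for which
  this and the norm bounds hold.  For large~$n$ we have $|y_j|\leq n$.
  Passing from an arbitrary pair to a nearest pair of the net then
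  changes $t-\dop a{y_j}$ by at most $2/n$ modulo~$\Z$, and so it
  changes the average by at most~$2/n$.
\end{proof}

With these points, define
\[
  P=\conv\{y_1,\dots,y_N\},\qquad r=\sqrt{n/12+4},\qquad K=P+rB .
\]
\begin{lemma}\label{lem:body}
  The body $K$ has the lattice point covering property, and
  $w(K)\leq\sqrt{n/3}+C\log n$.
\end{lemma}
\begin{proof}
  Let $O$ be orthogonal with columns $a_1,\dots,a_n$, and let
  $x\in\R^n$.  By Lemma~\ref{lem:shifts},
  \[
    \frac1N\sum_{j=1}^N\dist(x-y_j,O\Z^n)^2
    =\sum_{i=1}^n\frac1N\sum_{j=1}^N
      f\big(\dop{a_i}x-\dop{a_i}{y_j}\big)
    \leq\frac n{12}+4=r^2 .
  \]
  So for some $j$ we have $x\in y_j+rB+O\Z^n\subset K+O\Z^n$.

  The usual bound for the maximum of $N$ Gaussian variables gives
  \[
    \E h_P(G)\leq\sqrt{2\log N}\,\max_j|y_j|=O(\sqrt n\log n).
  \]
  By~\eqref{eq:gauss} we get $w(P)=O(\log n)$.  It remains to note that
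  $w(K)=w(P)+2r$ and $2r=\sqrt{n/3+16}$.
\end{proof}

This completes the proof of Theorem~\ref{thm:width}, since for the
finitely many small values of~$n$ we can use the ball and enlarge~$C$.
Substituting the bound of Lemma~\ref{lem:body}
into~\eqref{eq:urysohn} gives
\[
  \vol(K)\leq\Big(\frac{2\pi e}{n}\cdot\frac n{12}\Big)^{n/2}
  \Big(1+O\Big(\frac{\log n}{\sqrt n}\Big)\Big)^n
  =\Big(\frac{\pi e}6\Big)^{n/2}e^{O(\sqrt n\log n)},
\]
which is the upper bound of Theorem~\ref{thm:volume}.

\section{Minimum mean width for a fixed lattice}

When the lattice is fixed, we apply Lemma~\ref{lem:support} with
Gaussian weights.  In the construction, a single segment takes the
place of the polytope~$P$.

\begin{proof}[Proof of Theorem~\ref{thm:single}]
  Let $\Phi$ be the distribution function of a standard Gaussian
  variable~$g$, and put $\psi(u)=\Phi^{-1}(u+1/2)$.  Gaussian
  integration by parts gives
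  \[
    m(\psi)=\E\big[g\,(\Phi(g)-1/2)\big]=\E\,\Phi'(g)=\frac1{2\sqrt\pi}.
  \]
  If $U$ is uniform on $Q$, then $(\psi(U_1),\dots,\psi(U_n))$ is
  distributed as~$G$.  So Lemma~\ref{lem:support} shows that every
  convex covering set $K$ satisfies $\E h_K(G)\geq n/(2\sqrt\pi)$.
  By~\eqref{eq:gauss}, $w(K)\geq\sqrt{n/\pi}$.

  For the upper bound, let $\Psi(x)=\int_0^x\psi$.  This is a continuous
  convex function on $[-1/2,1/2]$.  Let $\alpha$ be its mean over this
  interval, let $\mathbf 1=(1,\dots,1)$, and define
  \[
    K_0=\Big\{x\in Q:\sum_{i=1}^n\Psi(x_i)\leq n\alpha\Big\},
    \qquad
    S=\{s\mathbf 1:|s|\leq1/2\}.
  \]
  Fix $x\in\R^n$, take $s$ uniform in $[-1/2,1/2]$, and let $z$ be the
  point of $[-1/2,1/2)^n$ congruent to $x-s\mathbf 1$ modulo~$\Z^n$.
  Each coordinate of $z$ is uniform, so $\sum_i\Psi(z_i)$ has
  mean~$n\alpha$.  Hence $z\in K_0$ for some~$s$, and $K_0+S$ is a
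  covering set.

  Let $\Psi^*(y)=\max_{|x|\leq1/2}\big(xy-\Psi(x)\big)$.  The maximum is
  attained at $x=\Phi(y)-1/2$, so $\E\Psi^*(g)=m(\psi)-\alpha$.  For
  $x\in K_0$ we have $\dop xG\leq\sum_i\Psi^*(G_i)+n\alpha$.  Therefore
  $\E h_{K_0}(G)\leq n/(2\sqrt\pi)$.  Also
  $\E h_S(G)=\sqrt{n/(2\pi)}$.  By~\eqref{eq:gauss},
  \[
    w(K_0+S)\leq\sqrt{\frac{n+1}\pi}+\sqrt{\frac{2(n+1)}{\pi n}}
    \leq\sqrt{\frac n\pi}+2 . \qedhere
  \]
\end{proof}

\section{Lower bound for the volume}
\label{sec:volume}

In this section we prove the lower bound of Theorem~\ref{thm:volume}.
If $K$ has small volume, then a point of $K$ cannot carry much
information about the rotation whose fundamental domain it was drawn
from.  On the other hand, a vector of length $O(\sqrt n)$ that is
rotated independently is far from uniform modulo~$\Z^n$.  The body may
have long spikes, like the one in Section~\ref{sec:construction}, so we
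will have to locate the point roughly before we can use this.

We first find a large subspace on which $K$ has bounded variance.
\begin{lemma}\label{lem:subspace}
  There is an absolute constant $\sigma$ with the following property.
  Let $n\geq2$, let $K\subset\R^n$ be a convex body with the lattice
  point covering property and $\vol(K)\leq e^n$, and let $X$ be uniform
  on~$K$.  Then there is a subspace $E$ of dimension
  $k=\lfloor n/2\rfloor$ with $\E|P_E(X-\E X)|^2\leq\sigma^2k$.
\end{lemma}
\begin{proof}
  Let $\lambda_1\leq\dots\leq\lambda_n$ be the eigenvalues of $\Cov(X)$,
  and let $E$ be spanned by orthonormal eigenvectors for
  $\lambda_1,\dots,\lambda_k$.  Choose an orthogonal $O$ whose first $k$
  columns span~$E$.  Projecting the covering $K+O\Z^n=\R^n$ onto~$E$
  shows that $\vol_k(P_EK)\geq1$.

  By Fact~\ref{fact:rs}, the density of $P_EX$ is then at most~$2^n$, so
  $H(P_EX)\geq-n\log2$.  The Gaussian maximizes entropy for a given
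  covariance, and hence
  $\lambda_1\cdots\lambda_k\geq4^{-n}(2\pi e)^{-k}$.
  Fact~\ref{fact:slicing} gives
  $\lambda_1\cdots\lambda_n\leq(C_0e^2)^n$.  Dividing, we obtain
  \[
    \lambda_k^{\,n-k}\leq\lambda_{k+1}\cdots\lambda_n\leq(8\pi e^3C_0)^n .
  \]
  Since $n-k\geq n/2$, we can take $\sigma=8\pi e^3C_0$.
\end{proof}

The main step is the following statement about log-concave densities.
\begin{lemma}\label{lem:wrap}
  For every $\sigma>0$ there are $\eps\in(0,1/4]$ and $k_0$ such that the
  following holds for $k\geq k_0$.  Let $\mu$ be a log-concave
  probability density on $\R^k$ with
  $\int|x|^2\mu(x)\,dx\leq\sigma^2k$.  Then there is no pair $(O,\xi)$ of
  a Haar distributed orthogonal $k\times k$ matrix and a random vector
  in $\R^k$ such that, conditionally on~$O$,
  \begin{enumerate}
  \item[(i)] $\xi$ has a density that is at most $e^{\eps k}\mu$, and
  \item[(ii)] $O^{T}\xi$ is uniform modulo $\Z^k$.
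  \end{enumerate}
\end{lemma}
\begin{proof}
  Suppose that such a pair exists.  We use the constants
  \[
    b=2+\sigma^2/2,\qquad R=2\sqrt b,\qquad
    \beta=\tfrac12e^{-2\pi^2R^2},
  \]
  which do not depend on~$\eps$.  Put $s=\sqrt\eps$ and
  $Y=\sqrt s\,\xi+Z$, where $Z$ is a standard Gaussian vector
  independent of $(O,\xi)$.

  We first show that $Y$ reveals little information about~$\xi$, yet
  locates it to within distance $O(\sqrt k)$.  Let $p$ be the density
  of~$Y$, and let $q$ be the density that $Y$ would have if $\xi$ had
  density~$\mu$.  By~(i) we have $p\leq e^{\eps k}q$.  The density $q$ is
  log-concave, being a convolution of log-concave densities.  Its second
  moment is at most $k(1+s\sigma^2)$, so $H(q)\leq H(Z)+ks\sigma^2/2$.
  By Gibbs' inequality, Jensen's inequality and Fact~\ref{fact:fmw},
  \[
    H(p)\leq-\int p\log q\leq\frac1s\log\int p\,q^{-s}
    \leq\frac1s\Big(\eps k+\log\int q^{1-s}\Big)\leq H(q)+2sk .
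  \]
  It follows that
  \begin{equation}\label{eq:info}
    I(\xi;Y)=H(p)-H(Z)\leq bsk .
  \end{equation}
  Write $\hat\xi(Y)=\E[\xi\mid Y]$ and $W=\xi-\hat\xi(Y)$.
  Fact~\ref{fact:gsv} gives $\E|W|^2\leq2bk$, and by Markov's inequality
  \begin{equation}\label{eq:markov}
    \PP\big(|W|\leq R\sqrt k\big)\geq1/2 .
  \end{equation}

  Now let $\varphi(x)=\frac1k\sum_{i=1}^k\cos(2\pi x_i)$, and consider the
  events
  \[
    A_1=\big\{\varphi(O^TW)\geq\beta\big\},\qquad
    A_2=\big\{\varphi(O^TW)<\beta,\ |W|\leq R\sqrt k\big\}.
  \]
  We show that both are unlikely.

  For $A_1$, let $\QQ_1$ be the law of $(O,\xi,Y)$ under which $(O,\xi)$
  and $(O,Y)$ keep their distributions, but $\xi$ and $Y$ are
  conditionally independent given~$O$.  The relative entropy of the true
  law with respect to $\QQ_1$ is $I(\xi;Y\mid O)$.  This is at most
  $I(O,\xi;Y)=I(\xi;Y)$, so it is at most $bsk$ by~\eqref{eq:info}.
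  Under~$\QQ_1$ and given $(O,Y)$, the vector $O^T\xi-O^T\hat\xi(Y)$ is
  uniform modulo~$\Z^k$ by~(ii).  Then $\varphi$ is an average of $k$
  independent variables in $[-1,1]$ with mean zero, and Hoeffding's
  inequality gives $\QQ_1(A_1)\leq e^{-\beta^2k/2}$.
  By~\eqref{eq:event},
  \begin{equation}\label{eq:A1}
    \PP(A_1)\leq\frac{2\,(b\sqrt\eps\,k+\log2)}{\beta^2k}.
  \end{equation}

  For $A_2$, let $\QQ_2$ be the product of the laws of $O$ and~$W$.  The
  relative entropy of the law of $(O,W)$ with respect to $\QQ_2$ is
  $I(O;W)$.  As $W$ is a function of $(\xi,Z)$, and $Z$ is independent of
  $(O,\xi)$, we have
  \[
    I(O;W)\leq I(O;\xi)
    \leq\E\,D\big(\text{law of $\xi$ given $O$}\,\big\|\,\mu\big)
    \leq\eps k ,
  \]
  where the last step uses~(i).  Under $\QQ_2$, condition on a value
  of~$W$ with $|W|=\rho\sqrt k$ and $\rho\leq R$.  Then $O^TW$ is
  distributed as $\rho\sqrt k\,\theta$, with $\theta$ uniform on the unit
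  sphere.  The function $F(\theta)=\varphi(\rho\sqrt k\,\theta)$ is
  $2\pi R$-Lipschitz, because $|\nabla\varphi|\leq2\pi/\sqrt k$.  Its mean
  is $\E\cos(2\pi\rho\sqrt k\,\theta_1)$.  Since $\sqrt k\,\theta_1$
  converges in law to a standard Gaussian variable, this mean converges
  to $e^{-2\pi^2\rho^2}\geq2\beta$, uniformly for $\rho\in[0,R]$.  So for
  large~$k$ it is at least $3\beta/2$, and Fact~\ref{fact:levy} gives
  \[
    \QQ_2(A_2)\leq\exp\Big(-\frac{(k-1)\beta^2}{32\pi^2R^2}\Big).
  \]
  By~\eqref{eq:event},
  \begin{equation}\label{eq:A2}
    \PP(A_2)\leq\frac{32\pi^2R^2\,(\eps k+\log2)}{(k-1)\beta^2}.
  \end{equation}

  If $\eps$ is small enough and $k_0$ is large enough, both in terms
  of~$\sigma$, then the right-hand sides of \eqref{eq:A1}
  and~\eqref{eq:A2} are less than~$1/4$.  But $A_1\cup A_2$ contains the
  event in~\eqref{eq:markov}, a contradiction.
\end{proof}

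We can now finish the proof of Theorem~\ref{thm:volume}.  Take $\sigma$
from Lemma~\ref{lem:subspace}, and take $\eps$ and $k_0$ from
Lemma~\ref{lem:wrap}.  Let $n\geq2$ be so large that
$k=\lfloor n/2\rfloor\geq k_0$, and note that $k\geq n/3$.  Suppose that
a convex body $K$ has the lattice point covering property and
$\vol(K)\leq e^{\eps n/3}$.

After a rigid motion, $K$ has its centroid at the origin, and the
subspace of Lemma~\ref{lem:subspace} is $E=\R^k\times\{0\}$.  Let $\mu$
be the density of the projection onto~$E$ of a uniform point of~$K$.
It is log-concave by the Brunn--Minkowski inequality, and its second
moment is at most~$\sigma^2k$.

Choose a Haar distributed orthogonal $k\times k$ matrix $O$, and extend
it by the identity to an orthogonal $n\times n$ matrix~$\tilde O$.
Independently, choose $t$ uniform in $[0,1)^n$.  Using a fixed
enumeration of~$\Z^n$, let $x$ be the first point of $\tilde O(t+\Z^n)$
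that lies in~$K$.  This point exists by the lattice point covering
property, and it is a Borel function of $(O,t)$.  Put $\xi=P_Ex$.

Given $O$, the density of $x$ is at most the indicator function of~$K$.
So the density of $\xi$ is at most $\vol(K)\,\mu\leq e^{\eps k}\mu$.
Moreover, $O^T\xi$ is congruent to $(t_1,\dots,t_k)$ modulo~$\Z^k$.  This
contradicts Lemma~\ref{lem:wrap}, and we conclude that
$V_n\geq e^{\eps n/3}$.

\section{Conclusions}

For mean width, we have found the leading term of the minimum, both
with and without rotations.  We do not know whether the logarithmic
error in Theorem~\ref{thm:width} is necessary, and we have not
identified an exact minimizer in any dimension $n\geq3$.  For volume,
the main open question is the value of $\lim V_n^{1/n}$, if this limit
exists.  Our results place all limit points in
$(1,\sqrt{\pi e/6}\,]$, but the constant $c$ that our proof gives is
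extremely small.

The exponential lower bound is a consequence of convexity.  The
following lemma shows this by a random covering argument in the manner
of Rogers~\cite{rogers}.
\begin{lemma}\label{lem:nonconvex}
  For large $n$ there is a finite union of balls in $\R^n$, of volume
  $O(n^2\log n)$, with the lattice point covering property.
\end{lemma}
\begin{proof}
  Let $\kappa=\vol(B/2)$ and $N=\lceil C_1n^2\log n/\kappa\rceil$, where
  $C_1$ is a large constant.  Let $z_1,\dots,z_N$ be independent copies
  of $\sqrt{\log n}\;G$.  Since $N=e^{O(n\log n)}$, with probability
  tending to one all the $z_j$ have norm at most~$n^2$.

  Fix an orthogonal $O$ and $t\in[0,1]^n$.  By Poisson summation, the
  image of $O^Tz_j$ in $\R^n/\Z^n$ has density at least
  $(1-3n^{-2\pi^2})^n\geq1/2$.  A ball of radius $\frac12-\frac1{2n}$
  embeds in this torus and has volume at least~$\kappa/4$.  So the
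  probability that no $j$ satisfies
  \[
    \dist(O^Tz_j-t,\Z^n)\leq\frac12-\frac1{2n}
  \]
  is at most $e^{-N\kappa/8}\leq e^{-C_1n^2\log n/8}$.

  Let $O$ range over a $1/(4n^3)$-net in the operator norm, and let $t$
  range over a $1/(4n)$-net of $[0,1]^n$.  There are $e^{O(n^2\log n)}$
  such pairs.  So if $C_1$ is large, we can choose the $z_j$, all of norm
  at most~$n^2$, so that every pair is served by some~$j$.  Passing to an
  arbitrary pair $(O,t)$ increases the distance by at most $1/(2n)$.
  Hence $\bigcup_j(z_j+B/2)$ has the lattice point covering property,
  and its volume is at most~$N\kappa$.
\end{proof}

\end{document}
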